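\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{point}[theorem]{}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\QIsog}{QIsog}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\BA}{\mathbb{A}}
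\newcommand{\BF}{\mathbb{F}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\uG}{\ul{\CG}}
\newcommand{\uL}{\ul{\mathcal{L}}}
\newcommand{\uBL}{\ul{\mathbb{L}}}
\newcommand{\RZ}{\breve{\mathcal{M}}_{\uBL_i}^{\hat Z_i}}
\newcommand{\Gam}{\widehat\Gamma_{\nu_i}}
\newcommand{\CHom}{\mathcal{H}om}
\newcommand{\red}{\mathrm{red}}
\newcommand{\isoto}{\xrightarrow{\;\sim\;}}

\begin{document}

\title{A Short Proof of the Uniformization Theorem\\ for Global $\FG$-Shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Arasteh Rad and Hartl proved that the formal completion of a moduli stack of bounded global $\FG$-shtukas along an isogeny class is uniformized by Rapoport--Zink spaces. We give a short proof of all parts of their theorem, in its original generality. The fibers of the uniformization morphism are sheaves of quasi-isogenies, and by linear algebra these are unions of finite unramified schemes. We deduce that a family of shtukas which is isogenous to a fixed shtuka at every point is isogenous to it \'etale locally. This gives the uniformization isomorphism directly. The properness and \'etaleness assertions are derived afterwards.
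\end{abstract}

\tableofcontents

\section{Introduction}

Rapoport and Zink \cite[Chapter~6]{RZ} described the formal neighborhood of an isogeny class on a Shimura variety of PEL type by moduli spaces of $p$-divisible groups. The analog for function fields is the main result of Arasteh Rad and Hartl \cite[Theorem~7.11]{AH21}. To recall it, let $C$ be a smooth projective geometrically irreducible curve over $\BF_q$, and let $\FG$ be a smooth affine group scheme over $C$ with connected fibers and reductive generic fiber. A \emph{global $\FG$-shtuka} $\uG=(\CG,\tau)$ over $S$ with legs $s_1,\ldots,s_n\in C(S)$ is a $\FG$-torsor $\CG$ on $C\times_{\BF_q}S$ with an isomorphism $\tau\colon\sigma^*\CG\to\CG$ away from the graphs of the legs. Here $\sigma$ is the $q$-Frobenius of $S$.

Let $\CX$ be the moduli stack of such shtukas with legs infinitesimally close to distinct places $\nu_1,\ldots,\nu_n$, with bounds $\hat Z_i$ at these places, and with level $H$ away from them. Fix a shtuka $\uG_0$ over $\overline\BF_q$. Let $I$ be its quasi-isogeny group, $\Lambda$ its set of $H$-level structures, and $\RZ$ the Rapoport--Zink space of its local shtuka $\uBL_i$ at $\nu_i$. The theorem says that there is an ind-proper, formally \'etale monomorphism
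\begin{equation}\label{EqIntro}
\Theta\colon\; I\big\backslash\Bigl(\prod_i\RZ\times\Lambda\Bigr)\;\longrightarrow\;\CX
\end{equation}
which identifies its source with the formal completion of $\CX$ along the isogeny class of $\uG_0$, and which respects the natural operators on both sides. The full statement is Theorem~\ref{ThmMain} below.

The proof in \cite{AH21} recognizes $\Theta$ as an isomorphism from its properties. It uses the algebraicity and separatedness of the moduli stacks and the ind-projectivity of the affine Grassmannian to verify a valuative criterion. It then shows that $\Theta$ is quasi-compact and adic on suitable truncations of the completion, and concludes that it is a surjective \'etale monomorphism there.

We construct the inverse of $\Theta$ instead. It sends a shtuka $\uG$ over $S$ to the sheaf of all quasi-isogenies $\uG\to\uG_{0,S}$. What has to be proved is that this sheaf is an \'etale $I$-torsor as soon as its fibers are non-empty. This is Theorem~\ref{ThmTorsor}, which involves no moduli stack, bound or level structure. The idea is as follows. Quasi-isogenies with bounded poles form a finite unramified scheme. So a strictly henselian base is covered by finitely many closed subschemes, each of which carries a quasi-isogeny. After translation by elements of $I$ these agree at the closed point. They then glue, and the result lifts through nilpotents by rigidity.

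This argument occupies Chapter~\ref{ChQIsog}. Chapter~\ref{ChObjects} recalls the objects which appear in \eqref{EqIntro}, and Chapter~\ref{ChUnif} deduces the theorem. No result of \cite{AH21} is used. Besides standard algebraic geometry we use two results from the earlier article \cite{AH14}, stated in Theorem~\ref{ThmAH14}. They are the Beauville--Laszlo gluing which defines $\Theta$, and the representability of its source before passing to the quotient. The proof of the isomorphism itself (Proposition~\ref{PropIso}) needs only the first.

Several ingredients are known. The linear algebra in Proposition~\ref{PropFinite} goes back to the work of Drinfeld \cite{Dri} and L.~Lafforgue \cite{Laf} on $\GL_r$-shtukas. The same pair of equations is used for a constant shtuka in \cite[Proposition~7.5]{AH21}, and the finiteness statement for isomorphisms is \cite[Corollary~3.16]{AH21}. Hamacher and Kim \cite{HK} have a related ind-integrality result for local shtukas. The rigidity lemma and its proof are taken from \cite[Proposition~3.9]{HV} and \cite[Proposition~5.9]{AH14}. The description of the fibers in Lemma~\ref{LemTriples} reorganizes the computation of \cite[Lemma~7.13]{AH21}, whose model is \cite{RZ}. The contribution of this article is the proof of Theorem~\ref{ThmTorsor} and the reduction of the uniformization theorem to it.

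Among later works, Hartl and Xu \cite{HX} extended the theorem to certain colliding legs, and Li-Huerta \cite{LH23} studied the uniformization morphism on analytic generic fibers. Closest to our point of view is \cite[Theorems~B, C and D]{LH26}. There the stack of shtukas is written as a fiber product involving a function field analog of Igusa stacks, in which the basic isogeny classes appear as classifying stacks. Those results concern v-stacks and rest on perfectoid geometry. The argument below is algebraic, keeps track of nilpotents, and treats all isogeny classes alike.

\subsection*{Notation and Conventions}

We keep $C$ and $\FG$ as above and write
\begin{tabbing}
$\breve R:=k[[\xi_1,\ldots,\xi_n]]$\quad\=\kill
$Q$ \> for the function field of $C$,\\[1mm]
$\ul\nu=(\nu_1,\ldots,\nu_n)$ \> for a tuple of $n\ge1$ distinct places,\\[1mm]
$A_\nu\subset Q_\nu$ \> for the completed local ring at a place $\nu$ and its fraction field,\\[1mm]
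$C'=\Spec A$ \> for the complement of $\ul\nu$ in $C$,\\[1mm]
$\BO\subset\BA$ \> for the integral adeles and the adeles away from $\ul\nu$,\\[1mm]
$\hat Z_i$ \> for a bound at $\nu_i$, with reflex ring $\kappa_i[[\xi_i]]\supset A_{\nu_i}$ (see \ref{PtLocal}),\\[1mm]
$\kappa\subset k$ \> for the compositum of the $\kappa_i$ in an algebraic closure $k$ of $\BF_q$,\\[1mm]
$\breve R:=k[[\xi_1,\ldots,\xi_n]]$ \> for the base ring.
\end{tabbing}
Stacks are taken for the \'etale topology on schemes over $\Spf\breve R$. They are determined by their values on affine schemes, so $S=\Spec B$ always denotes an affine $\breve R$-scheme on which the $\xi_i$ are nilpotent. We put $C_S:=C\times_{\BF_q}S$, $A_B:=A\otimes_{\BF_q}B$ and $Q_B:=Q\otimes_{\BF_q}B$. On these $\sigma$ acts through the $q$-Frobenius of $B$.

A \emph{shtuka over $S$} is a global $\FG$-shtuka whose legs are the maps $S\to\Spf A_{\nu_i}\to C$. In particular $\tau$ is an isomorphism over $C'_S$. We fix a shtuka $\uG_0=(\CG_0,\tau_0)$ over $k$. Since the complement of the graphs of the legs is insensitive to nilpotents, its pullback $\uG_{0,S}$ along $S\to\Spec k$ is a shtuka over $S$.

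\section{Quasi-Isogenies of Global $\FG$-Shtukas}\label{ChQIsog}

Let $\uG=(\CG,\tau)$ and $\uG'=(\CG',\tau')$ be shtukas over $S=\Spec B$.

\begin{definition}
A \emph{quasi-isogeny} $f\colon\uG\to\uG'$ is an isomorphism $\CG\to\CG'$ over $\Spec Q_B$ with $f\circ\tau=\tau'\circ\sigma^*f$. The quasi-isogenies over varying $B$-algebras form an fpqc sheaf $F=\ul\QIsog(\uG,\uG')$. We let $I$ be the abstract group of quasi-isogenies $\uG_0\to\uG_0$ over $k$.
\end{definition}

As $\Spec Q_B$ is the limit of the schemes $(C\smallsetminus D)_S$ for effective divisors $D$ on $C$, this is the notion of \cite[Definition~3.4]{AH21}. The group $I$ is denoted $I_{\uG_0}(Q)$ there.

\begin{lemma}[Rigidity]\label{LemRigid}
If $\Fa\subset B$ is a nilpotent ideal, then $F(B)\to F(B/\Fa)$ is bijective.
\end{lemma}

\begin{proof}
We may assume $\Fa^2=0$. Then the Frobenius of $B$ factors through a map $\sigma'\colon B/\Fa\to B$. Any lift of $\bar f\in F(B/\Fa)$ must equal $f:=\tau'\circ\sigma'^*\bar f\circ\tau^{-1}$. Conversely this $f$ reduces to $\tau'\circ\sigma^*\bar f\circ\tau^{-1}=\bar f$. Hence $\sigma^*f=\sigma'^*\bar f$, and $f$ is a quasi-isogeny.
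\end{proof}

\begin{point}\label{PtPoles}
To measure poles we fix a closed immersion $\rho\colon\FG\hookrightarrow\SL(\CV)$ for a vector bundle $\CV$ on $C$. It exists for the usual reason. The regular representation $\CO_\FG$ is the union of its coherent subrepresentations \cite[Proposition~15.4]{LM}, which are torsion free and hence locally free. One of them, say $\CV_1$, generates $\CO_\FG$ as an algebra. Then $\FG\to\GL(\CV_1)$ is a closed immersion, and we take $\CV=\CV_1\oplus\det\CV_1^\vee$.

Let $M$ and $M'$ be the vector bundles on $C_S$ which $\rho$ associates with $\CG$ and $\CG'$, and put $\CE:=\CHom(M,M')$. Then $f\mapsto\rho(f)$ is a finitely presented closed immersion of the $C_S$-scheme $\ul\Isom(\CG,\CG')$ into the total space of $\CE$. Indeed, locally it is the inclusion $\FG\subset\SL(\CV)\subset\mathcal{E}nd(\CV)$. Over $C'_S$ we have the isomorphism $\tau_\CE\colon\sigma^*\CE\to\CE$, $y\mapsto\rho(\tau')\,y\,\rho(\tau)^{-1}$. Thus a quasi-isogeny is a section $x$ of $\CE$ over $Q_B$ which lies in $\ul\Isom(\CG,\CG')$ and satisfies $x=\tau_\CE(\sigma^*x)$. Since $\Spec Q_B$ is schematically dense in $C_S$, it extends to an isomorphism above a place $\nu$ if and only if $x$ has no pole along $\nu\times S$.

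For an effective divisor $D$ on $C$ let $F_D\subset F$ be the subfunctor of those $f$ for which $\rho(f)$ is a global section of $\CE(D)$. Then $F$ is the filtered union of the $F_D$.
\end{point}

\begin{proposition}\label{PropFinite}
Each $F_D$ is a finite unramified $S$-scheme of finite presentation.
\end{proposition}

\begin{proof}
For $D\le D'$ the subfunctor $F_D\subset F_{D'}$ is defined by the vanishing of the image of $\rho(f)$ in the finite projective module $H^0(C_S,\CE(D')/\CE(D))$. So we may enlarge $D$. By Serre vanishing and cohomology and base change we may assume that, for all $D'\ge D$, the $B$-module $P_{D'}:=H^0(C_S,\CE(D'))$ is finite projective and commutes with every base change. In particular $\sigma^*P_D=H^0(C_S,\sigma^*\CE(D))$. Choose $D'\ge D$ such that $\tau_\CE$ extends to a map $\sigma^*\CE(D)\to\CE(D')$. The inclusion and $\tau_\CE$ give linear maps
\[
u\colon P_D\longrightarrow P_{D'}\qquad\text{and}\qquad v\colon\sigma^*P_D\longrightarrow P_{D'}\,.
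\]
Both are injective over every residue field of $B$, because they come from maps of vector bundles which are isomorphisms over $C'_S$. So they have left inverses $u'$ and $v'$.

Localizing on $S$ we may assume $P_D=B^r$. The equation $x=\tau_\CE(\sigma^*x)$ then reads $ux=vx^{(q)}$, where $x^{(q)}=(x_1^q,\ldots,x_r^q)$. It defines a finitely presented $B$-algebra $B_1$, in which
\[
x^{(q)}=v'u\,x\qquad\text{and}\qquad x=u'v\,x^{(q)}.
\]
By the first relation the monomials with all exponents less than $q$ span $B_1$, so $B_1$ is finite. By the second $dx=0$, so $B_1$ is unramified.

It remains to impose that $x$ lies in $\ul\Isom(\CG,\CG')$. This is the vanishing of finitely many elements of $Q\otimes_{\BF_q}B_1$. Expand them in an $\BF_q$-basis of $Q$. Their finitely many non-zero coefficients cut out $F_D$ in $\Spec B_1$.
\end{proof}

\begin{corollary}\label{CorConstant}
The sheaf $\ul\QIsog(\uG_{0,S},\uG_{0,S})$ is the constant sheaf $I$.
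\end{corollary}

\begin{proof}
It arises by base change from $k$. Over $k$ each $F_D$ is finite unramified, hence a finite disjoint union of copies of $\Spec k$.
\end{proof}

We call $\uG$ \emph{pointwise isogenous to $\uG_0$} if for every $s\in S$ there is a quasi-isogeny $\uG_K\to\uG_{0,K}$ over some extension $K$ of the residue field of $s$.

\begin{theorem}\label{ThmTorsor}
If $\uG$ is pointwise isogenous to $\uG_0$, then $F=\ul\QIsog(\uG,\uG_{0,S})$ is an $I$-torsor for the \'etale topology on $S$.
\end{theorem}

\begin{proof}
By Corollary~\ref{CorConstant} we only have to find sections of $F$ \'etale locally. The images of the $F_D$ cover $S$, and they are constructible by Chevalley's theorem. The constructible topology of $S$ is quasi-compact \cite[Tags~054K and 0901]{SP}, so $F_D\to S$ is surjective for some $D$. By Proposition~\ref{PropFinite} the functor $F$ commutes with filtered colimits of $B$-algebras. We may therefore assume that $B$ is a strictly henselian local ring, and must show $F(B)\ne\emptyset$.

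A finite unramified algebra over such a ring is a finite product of quotients of it \cite[Tag~04GL]{SP}. So
\[
F_D\;=\;\coprod_{l=1}^t\Spec B/\Fa_l
\]
for proper ideals $\Fa_l$ whose zero sets cover $S$. Let $f_l\in F(B/\Fa_l)$ be the tautological quasi-isogenies. By Corollary~\ref{CorConstant}, applied to the residue field of $B$, there are $\eta_l\in I$ such that all $\eta_lf_l$ agree at the closed point. Choose $D'$ with $\eta_lf_l\in F_{D'}(B/\Fa_l)$ for all $l$.

The resulting $S$-morphisms $\Spec B/\Fa_l\to F_{D'}$ have connected sources and send the closed points to the same point. So they all factor through one connected component of $F_{D'}$. This component is again of the form $\Spec B/\Fa$, and $\Fa$ is finitely generated because $F_{D'}$ is finitely presented. Now $\Fa\subset\Fa_l$ for all $l$, so the zero set of $\Fa$ is all of $S$. Hence $\Fa$ is nilpotent. By Lemma~\ref{LemRigid} the tautological element of $F(B/\Fa)$ lifts to $F(B)$.
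\end{proof}

\section{Local Shtukas and Level Structures}\label{ChObjects}

\begin{point}\label{PtLocal}
Let $d_i$ be the degree of $\nu_i$. A \emph{local shtuka at $\nu_i$} over $S$ is a torsor under the positive loop group of $\FG\times_C\Spec A_{\nu_i}$, together with an isomorphism $\hat\tau\colon\sigma^{d_i*}\mathcal L\to\mathcal L$, where $\mathcal L$ is the induced torsor under the loop group. A \emph{quasi-isogeny} is an isomorphism of the induced torsors commuting with $\hat\tau$. A \emph{bound} $\hat Z_i$ in the sense of \cite[Definitions~4.5 and 4.8]{AH14} is a condition on the relative position of $\hat\tau$, defined over the reflex ring $\kappa_i[[\xi_i]]$. It is a closed condition on $S$ by \cite[Proposition~4.11]{AH14}. Its precise form matters only for Theorem~\ref{ThmAH14}\ref{ThmAH14_B}.

The completion of $C_S$ along $\nu_i\times S$ is a disjoint union of formal discs indexed by $l\in\mathbb Z/d_i\mathbb Z$, which $\sigma$ permutes cyclically. We number them so that the leg lies on disc $0$ and $\sigma^*$ moves disc $l-1$ to disc $l$. The local shtuka $\Gam(\uG)$ of a shtuka $\uG$ is the restriction of $\CG$ to disc $0$ with $\hat\tau=\tau^{d_i}$; see \cite[Definition~5.4]{AH14}. Here $\tau^m:=\tau\circ\sigma^*\tau\circ\cdots\circ\sigma^{(m-1)*}\tau$. For a quasi-isogeny $f$ of shtukas we have
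\begin{equation}\label{EqIsoAtNu}
f\text{ is an isomorphism above }\nu_i\quad\Longleftrightarrow\quad\Gam(f)\text{ is an isomorphism.}
\end{equation}
Indeed, $\tau$ and $\tau'$ are isomorphisms on the discs $l\ne0$. So if $\rho(f)$ has no pole on disc $0$, the equation $f=\tau'\circ\sigma^*f\circ\tau^{-1}$ shows successively that it has none on the discs $1,\ldots,d_i-1$. We put $\uBL_i:=\Gam(\uG_0)$.
\end{point}

\begin{theorem}[{\cite{AH14}}]\label{ThmAH14}\
\begin{enumerate}
\item\label{ThmAH14_A}
Let $\uG$ be a shtuka over $S$ and let $\delta_i\colon\uL_i\to\Gam(\uG)$, for $i=1,\ldots,n$, be quasi-isogenies of local shtukas. Then there are a shtuka $\delta^*\uG$ with $\Gam(\delta^*\uG)=\uL_i$ and a quasi-isogeny $\delta\colon\delta^*\uG\to\uG$ with $\Gam(\delta)=\delta_i$ which is an isomorphism over $C'_S$.
\item\label{ThmAH14_B}
Let $\RZ(S)$ be the set of isomorphism classes of pairs $(\uL_i,\delta_i)$, where $\uL_i$ is a local shtuka bounded by $\hat Z_i$ and $\delta_i\colon\uL_i\to\uBL_{i,S}$ is a quasi-isogeny. Then $\RZ$ is a locally noetherian adic formal scheme over $\Spf k[[\xi_i]]$. Its reduced subscheme is the affine Deligne--Lusztig variety $\breve X_{Z_i}(\uBL_i)$, which is locally of finite type over $k$ and has quasi-compact irreducible components.
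\end{enumerate}
\end{theorem}

Part \ref{ThmAH14_A} is \cite[Proposition~5.7]{AH14}. One glues $\CG|_{C'_S}$ to $\sigma^{l*}\uL_i$ on disc $l$ along $\tau^l\circ\sigma^{l*}\delta_i$ for $0\le l<d_i$, using \cite{BL}. Part \ref{ThmAH14_B} is \cite[Theorem~4.18 and Corollary~4.26]{AH14}. There $\delta_i$ is given only modulo the uniformizer of $A_{\nu_i}$, which makes no difference by \cite[Proposition~2.11]{AH14}.

\begin{point}
We describe level structures in terms of torsors. Put
\[
\BO_B:=\varprojlim_{0\ne a\in A}A_B/aA_B\qquad\text{and}\qquad\BA_B:=\BO_B\otimes_AQ\,.
\]
The ring $\BA_B$ contains $Q_B$ and $\BO_B$, and $Q_B\cap\BO_B=A_B$. The $\sigma$-invariants of $B$ are the locally constant functions $S\to\BF_q$. Hence those of $\BO_B$ and $\BA_B$ are the continuous functions from $S$ to $\BO$ and to $\BA$, respectively.
\end{point}

\begin{definition}\label{DefLevel}
A \emph{frame} of a shtuka $\uG$ over $S$ is a trivialization $\gamma$ of $\CG$ over $\BA_B$ with $\tau\circ\sigma^*\gamma=\gamma$. Two frames differ by a continuous map $S\to\FG(\BA)$. For a compact open subgroup $H\subset\FG(\BA)$ let $\Lev_H(\uG)$ be the fpqc sheaf associated with the presheaf of frames modulo $H$-valued maps. Its sections are the \emph{$H$-level structures} on $\uG$. A quasi-isogeny $f$ transports frames and level structures by $\gamma\mapsto f\gamma$.
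\end{definition}

\begin{remark}\label{RemLevel}
(a) For a finite subscheme $D\subset C'$ the Weil restriction of $\FG_D$ to $\BF_q$ is smooth and connected. By Lang's theorem \cite{Lang} the $\tau$-invariant trivializations of $\CG|_{D_S}$ therefore form a finite \'etale $\FG(D)$-torsor over $S$. The limit over $D$ is a $\FG(\BO)$-torsor $\widetilde S\to S$, over which $\uG$ has a frame. Thus
\[
\Lev_H(\uG)\;=\;\widetilde S\times^{\FG(\BO)}\FG(\BA)/H
\]
is a disjoint union of finite \'etale $S$-schemes. In particular $\uG_0$ has a frame over $k$, and $\Lev_H(\uG_{0,S})$ is the constant sheaf
\[
\Lambda\;:=\;\{\text{frames of }\uG_0\}/H\;\cong\;\FG(\BA)/H\,.
\]

\noindent
(b) Over a geometric point $\bar s$ a frame trivializes the $\tau$-invariants in every representation of $\FG$. So it gives a tensor isomorphism from the forgetful functor $\omega^\circ$ to the rational Tate functor $\check\CV_\uG$ of \cite[Chapter~6]{AH21}. This identifies the frames with $\Isom^\otimes(\omega^\circ,\check\CV_\uG)$, since both sets are principal homogeneous under $\FG(\BA)=\Aut^\otimes(\omega^\circ)$; see \cite[Corollary~5.20]{Wed}. Hence $\Lambda=\Isom^\otimes(\omega^\circ,\check\CV_{\uG_0})/H$. By (a), a level structure over a connected $S$ is a $\pi_1(S,\bar s)$-invariant $H$-orbit in $\Isom^\otimes(\omega^\circ,\check\CV_\uG)$. So Definition~\ref{DefLevel} is \cite[Definition~6.4]{AH21} in sheaf form.
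\end{remark}

\begin{definition}
Consider the pairs $(\uG,\bar\gamma)$ consisting of a shtuka over $S$ with each $\Gam(\uG)$ bounded by $\hat Z_i$, and an $H$-level structure on it. A \emph{morphism} of pairs is a quasi-isogeny which is an isomorphism above $\ul\nu$ and matches the level structures. Morphisms form an fpqc sheaf. We let $\CX$ be the associated stack. It has the same morphisms, and its objects are \'etale locally given by pairs. In the notation of \cite{AH21},
\[
\CX\;=\;\nabla_n^{H,\ul{\hat Z}}\mathscr H^1(C,\FG)^{\ul\nu}\;\widehat\times_{R_{\ul{\hat Z}}}\,\Spf\breve R\,,\qquad\text{where }R_{\ul{\hat Z}}=\kappa[[\xi_1,\ldots,\xi_n]]\,.
\]
\end{definition}

\begin{lemma}\label{LemDiagonal}
The diagonal of $\CX$ over $\Spf\breve R$ is representable, finite and unramified.
\end{lemma}

\begin{proof}
Let $(\uG,\bar\gamma)$ and $(\uG',\bar\gamma')$ be pairs over $S$. By fpqc descent we may assume that the level structures come from frames $\gamma$ and $\gamma'$. A quasi-isogeny $f$ over a $B$-algebra $B'$ is a morphism if and only if $\rho(f)$ has no pole along $\ul\nu$ and the continuous map $h_f:=\gamma'^{-1}f\gamma\colon\Spec B'\to\FG(\BA)$ has values in $H$.

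Since $H$ is compact, there is an $a\in A\smallsetminus\{0\}$ such that $a\rho(\gamma')$, $a\rho(\gamma)^{-1}$ and all elements of $a\rho(H)$ are integral. If $f$ is a morphism, then $a^3\rho(f)=a^3\rho(\gamma'h_f\gamma^{-1})$ is defined over $Q_{B'}\cap\BO_{B'}=A_{B'}$. So $f\in F_D(B')$, where $D$ is the divisor of $a^3$ on $C'$. The sheaf of morphisms is therefore the open and closed subscheme of $F_D$ on which $h_f\in H$. Now apply Proposition~\ref{PropFinite}.
\end{proof}

\section{The Uniformization Theorem}\label{ChUnif}

\begin{point}
Taking products over $k$, we put
\[
Y:=\prod_i\RZ\times\Lambda\,,\qquad\text{so that}\qquad Y_\red=\prod_i\breve X_{Z_i}(\uBL_i)\times\Lambda\,.
\]
By Theorem~\ref{ThmAH14}\ref{ThmAH14_B}, $Y$ is a formal scheme locally formally of finite type over $\Spf\breve R$, and the irreducible components of $Y_\red$ are quasi-compact. An element $\eta\in I$ acts on $Y$ by $\delta_i\mapsto\Gam(\eta)\delta_i$ and $\bar\gamma_0\mapsto\eta\bar\gamma_0$ for $\bar\gamma_0\in\Lambda$. Let $\CY:=I\backslash Y$ be the quotient stack. The \emph{uniformization morphism} of \cite{AH21} is
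\[
\Theta'\colon Y\longrightarrow\CX\,,\qquad\bigl((\uL_i,\delta_i)_i,\,\bar\gamma_0\bigr)\longmapsto\bigl(\delta^*\uG_{0,S},\,\delta^{-1}\bar\gamma_0\bigr)\,.
\]
\end{point}

\begin{point}\label{PtOperators}
Both sides carry the following operators; see \cite[7.8--7.10 and Remark~7.12(b)]{AH21}. Put $e:=[\kappa:\BF_q]$. Except in (i), the operators are the identity on $\Lambda$.
\begin{itemize}
\item[(i)] \emph{Hecke correspondences.} For $h\in\FG(\BA)$ and compact open subgroups $H,H'$ put $H'':=hHh^{-1}\cap H'$. On both sides the correspondence is given by $\gamma H''\mapsto\gamma hH$ and $\gamma H''\mapsto\gamma H'$.
\item[(ii)] \emph{The center.} Let $Z$ be the center of $\FG_Q$ and let $c=(c_i)_i\in\prod_iZ(Q_{\nu_i})$. Then $c_i$ is a self-quasi-isogeny of every local shtuka at $\nu_i$ and commutes with all quasi-isogenies. The element $c$ acts on $Y$ by $\delta_i\mapsto c_i\delta_i=\delta_ic_i$, and on $\CX$ by $(\uG,\bar\gamma)\mapsto(c^*\uG,c^{-1}\bar\gamma)$.
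\item[(iii)] \emph{Weil descent data.} Let $\lambda$ be the automorphism of $\breve R$ which fixes the $\xi_i$ and is the $q^e$-Frobenius on $k$. Let $S_{[\lambda]}$ be $S$ with its structure morphism composed with $\lambda$. The datum $\CX(S)\to\CX(S_{[\lambda]})$ is the identity. We have $\uG_{0,S_{[\lambda]}}=(\sigma^{e*}\uG_0)_S$, and $\pi:=\tau_0^e\colon\sigma^{e*}\uG_0\to\uG_0$ is a quasi-isogeny. The datum $Y(S)\to Y(S_{[\lambda]})$ is $\delta_i\mapsto\Gam(\pi)^{-1}\delta_i$.
\item[(iv)] \emph{Frobenius.} Let $m\ge0$ be a multiple of $e$ and let all $\xi_i$ vanish on $S$. Then $\Phi_m$ acts on $\CX$ by $(\uG,\bar\gamma)\mapsto(\sigma^{m*}\uG,\sigma^{m*}\bar\gamma)$, and on $Y$ by $(\uL_i,\delta_i)\mapsto(\sigma^{m*}\uL_i,\delta_i\circ\hat\tau^{m/d_i})$.
\end{itemize}
\end{point}

\begin{theorem}[{Arasteh Rad and Hartl \cite[Theorem~7.11]{AH21}}]\label{ThmMain}
Let $H\subset\FG(\BA)$ be any compact open subgroup.
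\begin{enumerate}
\item\label{ThmMain_A}
The morphism $\Theta'$ is $I$-invariant and induces a monomorphism $\Theta\colon\CY\to\CX$ of ind-DM-stacks over $\Spf\breve R$. Both $\Theta'$ and $\Theta$ are formally \'etale and ind-proper.
\item\label{ThmMain_B}
Let $\{T_j\}$ represent the $I$-orbits of irreducible components of $Y_\red$. Each $\Theta'(T_j)$, with its reduced structure, is a closed substack of $\CX$ and meets only finitely many others. The points of their union $\CZ$ are exactly the $(\uG,\bar\gamma)$ with $\uG$ isogenous to $\uG_0$. The morphism $\Theta$ induces an isomorphism
\[
\Theta_\CZ\colon\;I\backslash Y\;\isoto\;\CX_{/\CZ}
\]
onto the formal completion of $\CX$ along $\CZ$. Both sides are locally noetherian, adic formal algebraic Deligne--Mumford stacks, locally formally of finite type over $\Spf\breve R$. It restricts to an isomorphism $I\backslash Y_\red\isoto\CZ$ of Deligne--Mumford stacks which are separated and locally of finite type over $k$.
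\item\label{ThmMain_C}
The morphisms $\Theta'$, $\Theta$ and $\Theta_\CZ$ respect the Hecke correspondences, the action of the center and the Weil descent data. Their base changes to $\Spec k$ commute with all $\Phi_m$.
\end{enumerate}
\end{theorem}

\begin{remark}
We spell out the terminology. An \emph{ind-DM-stack} is a countable filtered union of closed Deligne--Mumford substacks. A \emph{formal algebraic Deligne--Mumford stack} has a representable, separated and quasi-compact diagonal and an \'etale presentation by a formal scheme, to which the further adjectives refer; see \cite[Appendix~A]{Har}. A morphism is \emph{ind-proper} if its source is a filtered union of closed algebraic substacks on each of which it is representable and proper. The union $\CZ$ is the filtered union of the finite reduced unions of the $\Theta'(T_j)$. The \emph{formal completion} $\CX_{/\CZ}$ consists of the $S\to\CX$ whose restriction to $S_\red$ factors through $\CZ$.
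\end{remark}

We begin with a moduli interpretation of $\Theta'$. A \emph{triple} $(\uG,\bar\gamma,f)$ over $S$ is a pair together with an arbitrary quasi-isogeny $f\colon\uG\to\uG_{0,S}$. A morphism of triples is a morphism of pairs compatible with $f$.

\begin{lemma}\label{LemTriples}
The functor $(\uG,\bar\gamma,f)\mapsto\bigl((\Gam(\uG),\Gam(f))_i,\,f\bar\gamma\bigr)$ is an equivalence from the groupoid of triples over $S$ to the set $Y(S)$. Under it $\Theta'$ forgets $f$, and $\eta\in I$ acts by $f\mapsto\eta f$. In particular $\Theta'$ is $I$-invariant, and for a pair $(\uG,\bar\gamma)$ over $S$ we have
\begin{equation}\label{EqFiber}
Y\times_\CX S\;=\;\ul\QIsog(\uG,\uG_{0,S})\,.
\end{equation}
\end{lemma}

\begin{proof}
The functor is defined by Remark~\ref{RemLevel}(a). The point $((\uL_i,\delta_i)_i,\bar\gamma_0)$ is the image of the triple $(\delta^*\uG_{0,S},\delta^{-1}\bar\gamma_0,\delta)$. This gives essential surjectivity and the description of $\Theta'$. The only candidate for a morphism $(\uG,\bar\gamma,f)\to(\uG',\bar\gamma',f')$ is $f'^{-1}f$. By \eqref{EqIsoAtNu} it is a morphism if and only if all $\Gam(f')^{-1}\Gam(f)$ are isomorphisms and $f\bar\gamma=f'\bar\gamma'$. This says that the two triples have the same image in $Y(S)$. The remaining assertions follow from the definitions.
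\end{proof}

Let $\CX^0\subset\CX$ be the full substack on which $\uG$ is pointwise isogenous to $\uG_0$.

\begin{proposition}\label{PropIso}
The morphism $\Theta'$ induces an isomorphism of stacks $\Theta\colon\CY\isoto\CX^0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemTriples} the morphism $\Theta'$ is $I$-invariant and factors through $\CX^0$. By \eqref{EqFiber} and Theorem~\ref{ThmTorsor} it makes $Y$ an \'etale $I$-torsor over $\CX^0$. So $\CX^0$ is the quotient stack $I\backslash Y$. Explicitly, $\Theta^{-1}$ sends $(\uG,\bar\gamma)$ to the $I$-torsor $\ul\QIsog(\uG,\uG_{0,S})$ with the equivariant map $f\mapsto(\uG,\bar\gamma,f)$ to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}\ref{ThmMain_A}]
By Proposition~\ref{PropIso}, $\Theta$ is the inclusion of a full substack defined by a condition on points. So it is a formally \'etale monomorphism. Since $Y\to\CY$ is \'etale, $\Theta'$ is formally \'etale too.

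The diagonal of $\CY$ is a base change of that of $\CX$, so it is finite and unramified by Lemma~\ref{LemDiagonal}. With its presentation $Y\to\CY$, the stack $\CY$ is thus a locally noetherian, adic formal algebraic Deligne--Mumford stack, locally formally of finite type over $\Spf\breve R$. Its reduced substack $\CY_\red=I\backslash Y_\red$ is separated and locally of finite type over $k$. As the union of the infinitesimal neighborhoods of $\CY_\red$, the stack $\CY$ is an ind-DM-stack. That $\CX$ is one is never used in this proof; it is Lemma~\ref{LemIndDM} below.

For a finite set $J$ of indices $j$, the union $\bigcup_{j\in J}I\cdot T_j$ of irreducible components is closed in $Y_\red$. Give it the reduced structure, and let $Y_{J,m}\subset Y$ be defined by the $m$-th power of its ideal. Then $\CY_{J,m}:=I\backslash Y_{J,m}$ is a quasi-compact closed algebraic substack of $\CY$. A quasi-compact open subscheme of $Y_\red$ lies in finitely many irreducible components, and the ideals in question are coherent. Hence
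\begin{equation}\label{EqExhaust}
\CY=\varinjlim_{J,m}\CY_{J,m}\qquad\text{and}\qquad\CY_\red=\varinjlim_J\CY_{J,1}\,.
\end{equation}
For the same reason $Y$ is the filtered union of its quasi-compact closed subschemes. So ind-properness follows from two stronger claims.
\begin{itemize}
\item[(1)] For every quasi-compact closed subscheme $T\subset Y$ the morphism $T\to\CX$ is finite.
\item[(2)] For $\CT=\CY_{J,m}$ the morphism $\CT\to\CX$ is a closed immersion.
\end{itemize}
By \'etale descent it suffices to check them after base change along a morphism $S\to\CX$ given by a pair $(\uG,\bar\gamma)$. Let $F=\bigcup_DF_D$ be the sheaf \eqref{EqFiber}. By Lemma~\ref{LemDiagonal}, $T_S:=T\times_\CX S$ and $\CT_S:=\CT\times_\CX S$ are finite over $T\times_{\breve R}S$ and $\CT\times_{\breve R}S$, respectively. So $T_S$ is a quasi-compact scheme and $\CT_S$ is a quasi-compact Deligne--Mumford stack.

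Since $T_S$ is quasi-compact, the closed immersion $T_S\to F$ factors through some $F_D$. With Proposition~\ref{PropFinite} this proves (1).

For (2) choose an \'etale covering $U\to\CT_S$ by an affine scheme such that $U\to\CY$ lifts to $Y$. Then $U\to S$ factors through some $F_D$. So $\CT_S\to S$ factors through the scheme-theoretic image $S_0\subset S$ of $F_D$. The finite morphism $F_D\to S_0$ is surjective, so $S_0\to\CX$ factors through $\CX^0\cong\CY$. Therefore $\CT_S=\CT\times_\CY S_0$, and this is a closed subscheme of $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}\ref{ThmMain_B}]
By claim (2), $\Theta(\CY_{J,1})$ is a reduced closed substack of $\CX$, and its set of points is $\bigcup_{j\in J}\Theta'(T_j)$. In particular each $\Theta'(T_j)$ is closed. As $\Theta$ is a monomorphism, $\Theta'(T_j)$ meets $\Theta'(T_l)$ only if $T_j$ meets a translate of $T_l$. This happens for only finitely many $l$, because the quasi-compact set $T_j$ meets only finitely many irreducible components of $Y_\red$.

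By \eqref{EqExhaust}, $\Theta$ identifies $\CY_\red$ with $\CZ$. By Proposition~\ref{PropIso} the points of $\CZ$ are therefore those of $\CX^0$, which form the isogeny class of $\uG_0$. It follows that $\CX_{/\CZ}\subset\CX^0$. Conversely, a morphism $S\to\CX^0\cong\CY$ maps $S_\red$ into $\CY_\red\cong\CZ$. Hence $\CX_{/\CZ}=\CX^0$, and $\Theta_\CZ$ is the isomorphism of Proposition~\ref{PropIso}. The stated properties of $\CY$ and $\CY_\red$ were established in the proof of \ref{ThmMain_A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}\ref{ThmMain_C}]
We express the operators on $Y$ in terms of triples. The Hecke correspondences change only $\bar\gamma$, by the same rule as on $\CX$. The operators (ii), (iii) and (iv) of \ref{PtOperators} send $(\uG,\bar\gamma,f)$ to
\[
(c^*\uG,\;c^{-1}\bar\gamma,\;f\circ c)\,,\qquad(\uG,\;\bar\gamma,\;\pi^{-1}\circ f)\,,\qquad(\sigma^{m*}\uG,\;\sigma^{m*}\bar\gamma,\;f\circ\tau^m)\,.
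\]
To verify this, apply the functor of Lemma~\ref{LemTriples}. On the Rapoport--Zink spaces one obtains the formulas of \ref{PtOperators}. The component in $\Lambda$ is unchanged. For (ii) this is clear, and for (iv) it holds because every frame satisfies $\tau^m\circ\sigma^{m*}\gamma=\gamma$. For (iii) the same identity gives $\pi^{-1}\gamma_0=\sigma^{e*}\gamma_0$ for a frame $\gamma_0$ of $\uG_0$, and over $S$ this is the pullback of $\gamma_0$ to $S_{[\lambda]}$.

In each case the first two entries are transformed by the corresponding operator on $\CX$. This is the assertion for $\Theta'$. Each formula also commutes with $f\mapsto\eta f$ for $\eta\in I$; for (iii) use $\pi^{-1}\eta=\sigma^{e*}(\eta)\,\pi^{-1}$. So the operators descend to $\CY$, preserve the image $\CX_{/\CZ}$ of $\Theta$, and are respected by $\Theta$ and $\Theta_\CZ$.
\end{proof}

Finally we justify calling $\CX$ an ind-DM-stack in Theorem~\ref{ThmMain}\ref{ThmMain_A}. In \cite{AH21} this is a separate result (Theorems~3.15 and 6.7 and Remark~7.3). None of the arguments above depends on it.

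\begin{lemma}\label{LemIndDM}
The stack $\CX$ is an ind-DM-stack.
\end{lemma}

\begin{proof}
Let $\Delta\subset C_S$ be the sum of the graphs of the legs. Let $\CX_N\subset\CX$ be the closed substack on which $(\xi_1,\ldots,\xi_n)^N=0$ and $\rho(\tau)$ is a global section of $\CHom(\sigma^*M,M)(N\Delta)$. The $\CX_N$ exhaust $\CX$. By Lemma~\ref{LemDiagonal} and \cite[Th\'eor\`eme~8.1]{LM} it suffices to find a smooth covering of $\CX_N$ by an algebraic stack.

Let $\CW$ be the stack whose objects are the pairs in $\CX_N$ and whose morphisms are those which are isomorphisms on all of $C_S$. The stack of $\FG$-torsors on $C$ is algebraic and locally of finite type; see \cite[Proposition~1]{Hei} or \cite{Bro}. For a given torsor the global sections of $\CHom(\sigma^*M,M)(N\Delta)$ form an affine scheme of finite type. In it $\tau$ ranges over a closed subscheme, by the last paragraph of the proof of Proposition~\ref{PropFinite} and the closedness of the bounds. The level structure ranges over an \'etale scheme by Remark~\ref{RemLevel}(a). So $\CW$ is algebraic and locally of finite type over $k$. By Lemma~\ref{LemDiagonal} the same holds for $\CW\times_{\CX_N}\CW$.

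The morphism $\CW\to\CX_N$ has sections \'etale locally, so it remains to see that it is formally smooth. Let $\Fa\subset B$ satisfy $\Fa^2=0$, let $(\uG,\bar\gamma)$ be a pair in $\CX_N(B)$, and let $\bar f\colon(\uG',\bar\gamma')\to(\uG,\bar\gamma)_{B/\Fa}$ be a morphism of pairs. We must lift $\uG'$ and $\bar f$ to $B$. The map $\bar f$ is an isomorphism above an open neighborhood $V\subset C$ of $\ul\nu$, so $\uG$ lifts $\uG'$ above $V$. With $\sigma'$ as in Lemma~\ref{LemRigid}, $\sigma'^*\uG'$ lifts $\sigma^*\uG'$, which $\tau'$ identifies with $\uG'$ above $C'$. Glue these two lifts above $V\cap C'$ along $\tau\circ\sigma'^*\bar f$. This map commutes with the Frobenii and reduces to $\bar f\circ\tau'$. We obtain lifts of $\uG'$ and $\bar f$, and we transport $\bar\gamma$ along the latter.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{PropIso} does not use Theorem~\ref{ThmAH14}\ref{ThmAH14_B}. So the isomorphism of stacks $I\backslash Y\cong\CX^0$ remains valid if the bounds are dropped on both sides.
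\end{remark}

\end{document}
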